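# Hitting Odd Cycles in Planar Digraphs is W[1]-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Directed Odd Cycle Transversal, which asks whether all odd directed cycles of a digraph can be destroyed by deleting at most $k$ vertices (or $k$ arcs). The problem is W[1]-hard on general digraphs. On planar graphs, however, its arc version combines two classical polynomial-time problems: edge bipartization and feedback arc set.

We show that planarity does not make it tractable. Both versions are NP-complete and W[1]-hard, even on planar digraphs of maximum degree three. Under the Exponential Time Hypothesis, they have no $f(k)\,n^{o(\sqrt k)}$-time algorithm. The same holds, for every fixed $m\ge2$, for hitting the cycles whose length is not divisible by $m$.

In contrast, we observe that the planar arc version is solvable in polynomial time when the number of odd faces is bounded.

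## 1 Introduction

In Directed Odd Cycle Transversal (DOCT), we are given a digraph and an integer $k$, and we seek at most $k$ vertices that meet every directed cycle of odd length. In Arc-DOCT we seek arcs instead. The problem generalizes Odd Cycle Transversal and Directed Feedback Vertex Set, both of which are fixed-parameter tractable (FPT) in $k$ [14, 1]. Its own status was open for a decade, until Lokshtanov, Ramanujan, Saurabh and Zehavi [8] proved that it is W[1]-hard.

It is natural to ask whether the problem becomes FPT on planar digraphs, where both special cases are much easier than in general:

- A minimum set of edges meeting all odd cycles of a planar graph can be found in polynomial time [6].
- A minimum set of arcs meeting all directed cycles of a planar digraph can be found in polynomial time [11, 5].

The reduction of [8] does not produce planar digraphs, and to our knowledge the planar case has remained open. We resolve it here.

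**Our Contributions and Methodology.** We prove that DOCT and Arc-DOCT are NP-complete and W[1]-hard on planar digraphs of maximum degree three without 2-cycles. We also exclude running time $f(k)\,n^{o(\sqrt k)}$ under the Exponential Time Hypothesis (ETH). The proof works for every modulus $m\ge2$ (Theorem 15).

We argue in the dual. There, some vertices carry charges, and one must buy links so that every strong component has total charge zero modulo $m$. The difficulty is that two directed paths that cross in the plane can exchange their ends, so they cannot normally carry independent information. We overcome this by making the two paths the middle of a figure-eight whose lobes have opposite charges. The lobes must reach each other, and this forces both paths to go straight across.

This works only if the lobes have no other way to reach each other. Our main gadget therefore passes a number from one figure-eight to the next while ensuring that no directed path leads from either to the other.

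**Related Work.** The closest result is that of [8], which also gives a factor-2 FPT approximation. Kawarabayashi et al. [7] prove a half-integral Erdős–Pósa theorem for odd directed cycles. On planar graphs, Odd Cycle Transversal has a linear-time algorithm for fixed $k$ [4] and a subexponential parameterized algorithm [9]. Planar Directed Feedback Vertex Set was recently shown to have a single-exponential algorithm [10] and a polynomial kernel [15].

We borrow several ideas. Our dual formulation combines the dual views of odd cycles and of directed cycles behind [6] and [11]. We reduce from Marx's Grid Tiling problem [12]. Grids with shortcuts at the permitted pairs of values are used by Chitnis et al. [2], and related synchronizing grids appear in [13, 8]. Forcing two indices to have a fixed sum by two opposite inequalities is the principle of the double clocks of [8].

## 2 Preliminaries

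We write $[r]=\{1,\dots,r\}$ and fix an integer $m\ge2$ throughout.

**Digraphs and Duality.** Paths and cycles are directed, and the degree of a vertex counts both entering and leaving arcs. Auxiliary digraphs may have loops and parallel arcs. A graph is *connected* if its underlying undirected graph is. We write $\delta^+(X)$ and $\delta^-(X)$ for the sets of arcs leaving and entering $X$.

The dual $H^*$ of a connected plane digraph $H$ has a vertex for each face. For each arc $e$, it has an arc $e^*$ from the face on the left of $e$ to the face on its right. The following fact is standard.

**Fact 1.** *Every cycle of $H^*$ is the dual of $\delta^+(X)$ for some $X\subseteq V(H)$ with $\delta^-(X)=\emptyset$. Conversely, if $\delta^-(X)=\emptyset$, then the dual of $\delta^+(X)$ is an arc-disjoint union of cycles.*

**Hitting Bad Cycles.** A cycle is *bad* if its length is not divisible by $m$. A closed walk decomposes into cycles, so it contains a bad cycle whenever its length is not divisible by $m$.

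> **Bad Cycle Transversal** ($m$-BCT)  Parameter: $k$
>
> *Input:* An $n$-vertex digraph $D$ and an integer $k$.
>
> *Question:* Is there a set of at most $k$ vertices that meets every bad cycle?

Arc-$m$-BCT is defined in the same way with arcs. For $m=2$, these problems are DOCT and Arc-DOCT.

**Parameterized Complexity.** We refer to [3] for W[1]-hardness and the ETH. Our source problem is the following.

> **Grid Constraints**  Parameter: $\kappa$
>
> *Input:* Integers $\kappa,d\ge2$ and a relation $R_{uu'}\subseteq[d]^2$ for each edge $uu'$ of the $\kappa\times\kappa$ grid graph.
>
> *Question:* Is there a map $\varphi:[\kappa]^2\to[d]$ with $(\varphi(u),\varphi(u'))\in R_{uu'}$ for every edge $uu'$?

We write $R_{u'u}$ for the transpose of $R_{uu'}$. Grid Tiling is a special case: list the tiles available at each position, with repetitions so that all lists have length $d$, and let the relations express agreement of neighbouring tiles. The polynomial-time reduction from Clique to Grid Tiling therefore gives the following.

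**Theorem 2** ([12], [3, Theorem 14.28]). *Grid Constraints is NP-hard and W[1]-hard. Under the ETH, it has no $f(\kappa)\,d^{o(\kappa)}$-time algorithm for any computable $f$.*

## 3 The Parameterized Complexity of Hitting Odd Cycles in the Plane

We first introduce a problem about strong components and reduce it to planar $m$-BCT. We then construct an instance of that problem from an instance of Grid Constraints, and prove that the two are equivalent.

### 3.1 A Dual Problem

A *mixed graph* $G$ has arcs and undirected edges, which we call *links*. For a set $L$ of links, $G_L$ is the digraph consisting of all arcs of $G$ and both orientations of each link in $L$.

> **Balanced Components**  Parameter: $k$
>
> *Input:* A connected plane mixed graph $G$ with at least one arc, positive integer costs on its links, charges $\chi:V(G)\to\{-1,0,1\}$ of sum zero, and an integer $k$ in unary.
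>
> *Question:* Is there a set $L$ of links of cost at most $k$ such that every strong component of $G_L$ has total charge $0$ modulo $m$?

The next lemma explains the connection with cycles.

**Lemma 3.** *Let $H$ be a connected plane digraph with arc labels $\lambda(e)\in\mathbb Z_m$. Give each vertex $v$ the charge $\chi(v)=\lambda(\delta^+(v))-\lambda(\delta^-(v))$, and give $e^*$ the label of $e$. For a set $F$ of arcs, let $H_F$ be $H$ with the reverses of the arcs in $F$ added. Then every cycle of $H^*-F^*$ has label sum zero if and only if every strong component of $H_F$ has charge zero.*

*Proof.* Whenever $\delta^-(X)=\emptyset$, we have $\chi(X)=\lambda(\delta^+(X))$.

Suppose that all components have charge zero. A cycle of $H^*-F^*$ is dual to a set $\delta^+(X)$ with $\delta^-(X)=\emptyset$ and $\delta^+(X)\cap F=\emptyset$. No arc of $H_F$ enters $X$, so $X$ is a union of strong components. The label sum of the cycle is thus $\chi(X)=0$.

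Suppose instead that some component has nonzero charge. Then some prefix $X$ of a topological order of the components has nonzero charge. No arc of $H_F$ enters $X$, so $\delta^-(X)=\emptyset$ and $\delta^+(X)\cap F=\emptyset$. By Fact 1, the dual of $\delta^+(X)$ splits into cycles of $H^*-F^*$. One of them has nonzero label sum. ∎

**Lemma 4.** *Given an instance of Balanced Components with budget $k$, one can construct in polynomial time an orientation $D$ of a simple planar graph of maximum degree three such that the following are equivalent:*

1. *The instance has a solution.*
2. *Some set of at most $k$ arcs meets all bad cycles of $D$.*
3. *Some set of at most $k$ vertices meets all bad cycles of $D$.*

*Proof.* We may assume that no cost exceeds $k+1$. Replace each link $uv$ by two new vertices $p,q$ of charge zero and the five arcs $up,\ vp,\ qu,\ qv,\ qp$. These form a quadrilateral with a diagonal, so the result $H$ is a connected plane digraph. Let $c(qp)$ be the cost of the link, and give all other arcs cost $k+1$.

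A set $F$ of arcs of cost at most $k$ consists of arcs of the form $qp$. It thus corresponds to a set $L$ of links of equal cost. If $qp\in F$, then $u,v,p,q$ are strongly connected in $H_F$. Otherwise $p$ is a sink and $q$ is a source. Hence $H_F$ and $G_L$ have the same reachability relation on $V(G)$.

Since the charges sum to zero, there are labels $\lambda$ that induce them modulo $m$. To find these, put zero outside a spanning tree and determine the tree labels from the leaves inwards. By Lemma 3, statement (1) holds exactly when, for some $F$ with $c(F)\le k$, all cycles of $H^*-F^*$ have label sum zero.

We now build $D$ from $H^*$.

- Replace every vertex by $k+1$ small concentric clockwise circles, called its *hoops*.
- Replace every arc $e^*=fg$ by $c(e)$ parallel directed curves, called its *strands*. Each strand starts on the innermost hoop of $f$ and crosses the other hoops of $f$. It then follows $e^*$, crosses the outer hoops of $g$, and ends on the innermost one.
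- Put a vertex wherever a strand meets a hoop. On each strand of $e^*$, give the *middle arc*, which joins the outermost hoops, the label $\lambda(e)$. Give all other arcs label zero.
- At a vertex of degree four, the two entering arcs are consecutive. Split it, preserving planarity, into an in-vertex and an out-vertex joined by an arc of label zero.
- Replace every arc by a path whose length lies in $\{3,\dots,m+2\}$ and is congruent to its label.

The resulting digraph $D$ has the required form. Each of its vertices lies on at most one hoop and at most one strand.

For (1)⇒(2), take $F$ as above. For each strand of each arc of $F^*$, delete one arc from its subdivided middle arc. This deletes $c(F)\le k$ arcs. A remaining cycle projects to a possibly empty closed walk of $H^*-F^*$ whose label sum is congruent to the length of the cycle. So the cycle is not bad.

For (2)⇒(3), take the tails of the arcs.

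For (3)⇒(1), let $Y$ be the vertex set, and let $F$ consist of the arcs all of whose strands meet $Y$. Then $c(F)\le|Y|\le k$. Every vertex of $H^*$ has a hoop avoiding $Y$, and every arc outside $F^*$ has a strand avoiding $Y$. Along these, a cycle of $H^*-F^*$ with nonzero label sum would lift to a closed walk of $D-Y$ whose length is not divisible by $m$. Hence there is no such cycle. ∎

### 3.2 The Construction

Fix an instance of Grid Constraints, and write $\bar v=d+1-v$. Vertices of nonzero charge are called *terminals*. We specify their signs at the end.

**Tiles.** The *$r$-grid* has vertex set $[r]^2$ and all arcs $(x,y)\to(x+1,y)$ and $(x,y)\to(x,y+1)$. Our tiles are built from such grids. Each tile has up to four *sides*, and each side is a sequence of $d$ vertices. The table gives the vertex of index $i\in[d]$ on each side.

| Tile | Grid | Left | Bottom | Right | Top |
|---|---|---|---|---|---|
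| dial | $d$-grid | $(1,i)$ | $(i,1)$ | $(d,i)$ | $(i,d)$ |
| right lever | part $x\le y$ of the $d$-grid | $(1,i)$ | – | – | $(i,d)$ |
| left lever | part $y\le x$ of the $d$-grid | – | $(i,1)$ | $(d,i)$ | – |
| fence | $(d+1)$-grid | $(1,i+1)$ | $(i+1,1)$ | – | $(i,d+1)$ |
| crossing | $2d$-grid | $(1,2i)$ | $(2i,1)$ | $(2d,2i-1)$ | $(2i-1,2d)$ |

The links and terminals are as follows.

- In a **dial**, each vertex $(\bar v,v)$, $v\in[d]$, is split into two copies joined by *link $v$*. The lower copy receives all entering arcs and the upper copy receives all leaving arcs, including arcs from and to other tiles. The dial thus has a *lower half*, containing the left and bottom sides, and an *upper half*, containing the right and top sides. Only links connect the halves. The vertex $(1,1)$ is *the terminal of the dial*.
- A **lever** has one additional vertex $\tau$, a terminal, drawn on the empty side of the diagonal. For $j\in[d]$, *link $j$* joins $\tau$ to $(j,j)$.
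- A **fence** has no links. Its terminals are $t_y=(d+2-y,\,y)$ for $y\in[d+1]$. Its corner $(d+1,d+1)$ is called its *exit*.
- A **crossing** for a relation $R\subseteq[d]^2$ has no terminals. For $(i,j)\in R$, *link $(i,j)$* joins $(2i,2j)$ to $(2i-1,2j-1)$.

To *join* one side to another is to add, for each $i\in[d]$, an arc from the $i$th vertex of the first to the $i$th vertex of the second.

Let $P$ and $Q$ be dials. To add a *right lever from $P$ to $Q$*, join the right side of $P$ to the left side of a new right lever, and its top to the bottom of $Q$. To add a *left lever from $P$ to $Q$*, join the top of $P$ to the bottom of a new left lever, and its right side to the left side of $Q$.

**Lobes.** A lobe has dials $D_0,\dots,D_5$ and fences $F_1,\dots,F_4$.

- For $i\in\{0,1,3,4\}$, add a right lever from $D_i$ to $D_{i+1}$.
- For $i\in[4]$, join the top of $D_i$ to the bottom of $F_i$, and add an arc from the exit of $F_i$ to the terminal of $D_{i+1}$.
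- Make the vertex $(d,d)$ of $D_2$ a further terminal, called the *marker*.

**Cells.** A cell consists of a crossing $X$ and two lobes, forming a figure-eight. For the *first lobe*, join the right side of $X$ to the left side of $D_0$, and the top of $D_5$ to the bottom of $X$. For the *second lobe*, join the top of $X$ to the left side of $D_0$, and the top of $D_5$ to the left side of $X$. The second lobe will be drawn in mirror image, but the sides and coordinates of its tiles keep their names.

**Rings.** A ring from a lobe $\Lambda$ to a lobe $\tilde\Lambda$ attaches to the fences $F_1,F_2$ of $\Lambda$ and the fences $F_3,F_4$ of $\tilde\Lambda$. It has eight new dials $A_1,\dots,A_4,B_1,\dots,B_4$.

- For $i\in[4]$, join the right side of $A_i$ to the left side of $F_i$, and the top of $F_i$ to the bottom of $B_i$.
- For $i\in[4]$, add a left lever from $B_i$ to $A_{i+1}$, where $A_5=A_1$.
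- Add left levers from $A_1$ to $B_2$ and from $A_3$ to $B_4$.

```
   One step of a lobe          One step of a ring

             D(i+1)                    lever --> A(i+1)
            /   ^                        ^
       F(i)     |                       B(i)
        ^       |                        ^
       D(i) --> lever          A(i) --> F(i)
```

**The Instance.** Draw a counterclockwise circle of radius $0.6$ around each point of $[\kappa]^2$. Circles of adjacent grid points cross twice, and all other pairs bound disjoint disks. There are $q=4\kappa(\kappa-1)$ crossing points, with at most eight on each circle.

At a crossing point, exactly one of the two circles enters the disk of the other. Call that circle *vertical* there, and call the other *horizontal*. The vertical circle crosses the horizontal one from its right to its left. So, locally, we may view the horizontal circle as running east and the vertical one as running north. Along each circle the two roles alternate.

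Place a cell at every crossing point. If the vertical circle belongs to $u$ and the horizontal one to $u'$, its crossing uses the relation $R_{uu'}$.

Next, consider each segment of a circle from one crossing point $p$ to the next one $\tilde p$. If the circle is horizontal at $p$, add a ring from the first lobe at $p$ to the first lobe at $\tilde p$. Otherwise, add a ring from the second lobe at $p$ to the second lobe at $\tilde p$. Exactly one ring starts at each lobe, and exactly one ends there. Call the resulting mixed graph $G$.

We assign the charges as follows.

- The terminals of $F_1,F_2$ have charge $+1$, and those of $F_3,F_4$ have charge $-1$.
- The marker has charge $+1$ in a first lobe and $-1$ in a second lobe.
- Of the other ten terminals of a lobe, any five have charge $+1$ and the rest $-1$.
- Of the fourteen dial and lever terminals of a ring, any seven have charge $+1$ and the rest $-1$.

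The total charge is zero. Links of crossings cost $1$, and all other links cost $33$. There are $q$ cells and $2q$ rings, and hence $20q+14\cdot2q=48q$ dials and levers. The budget is
$$k=33\cdot48q+q .$$

**Lemma 5.** *The mixed graph $G$ is connected and planar.*

*Proof.* Every tile, cell and ring with its fences is connected, and so is the union of the circles. Hence $G$ is connected.

Every tile is planar. Around a tile, indices increase clockwise on the left and top sides, and counterclockwise on the right and bottom sides. A join from a right side to a left side, or from a top to a bottom, can therefore be drawn as an untwisted band. It suffices to route these bands without crossings.

For a lobe, place $D_i$ at position $(i,2i)$, its lever (if any) at $(i+1,2i)$, and $F_i$ at $(i,2i+1)$, as in the figure. This gives a plane strip running from $D_0$ to $D_5$. Along its left boundary we meet the left side of $F_1$, the top of $F_1$, the left side of $F_2$, the top of $F_2$, and so on.

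Bend the first lobe clockwise from the right side of $X$ to the bottom of $X$. The eight fence sides then face outwards, in clockwise order. Draw the second lobe as the reflection of the first in the diagonal of $X$. Clockwise around the cell we now meet:

1. $F_1,F_2$ of the first lobe;
2. $F_3,F_4$ of the first lobe;
3. $F_4,F_3$ of the second lobe;
4. $F_2,F_1$ of the second lobe.

Their rings belong to the segments to the east, south, west and north, respectively. This is the clockwise order of those segments.

For a ring, first draw the closed chain
$$A_1,\ F_1,\ B_1,\ \text{lever},\ A_2,\ \dots,\ B_4,\ \text{lever}$$
as a counterclockwise annulus. The top of each $A_i$ and the left side of each $B_i$ face inwards. The levers from $A_1$ to $B_2$ and from $A_3$ to $B_4$ therefore fit inside without crossing.

Now remove the four fences from this drawing. This exposes the right side of $A_1$, the bottom of $B_1$, the right side of $A_2$, and so on, in counterclockwise order. The first four of these sides match the clockwise sides of $F_1,F_2$ in one cell. The last four match those of $F_3,F_4$ in the other. So a ring between first lobes can be drawn along its segment. For second lobes, use the mirror image. ∎

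### 3.3 Correctness of the Reduction

Let $L$ be a set of links. All paths below are in $G_L$. If $L$ contains exactly one link of a dial, say link $v$, we call $v$ the *value* of the dial.

**Lemma 6.** *Consider a dial of value $v$.*

1. *Inside the dial, the link is reachable from the left vertices of index at most $v$ and the bottom vertices of index at most $\bar v$. It reaches the right vertices of index at least $v$ and the top vertices of index at least $\bar v$.*
2. *A path between two terminals can enter and leave the dial only at these vertices.*

*Proof.* The link lies at $(\bar v,v)$, and arcs go right or up. This gives (1), and shows that no other side vertices have these properties.

A path that enters the dial must either traverse the link or end at $(1,1)$, and $(1,1)$ reaches the link. A path that leaves the dial has either traversed the link or started at a marker $(d,d)$, and $(d,d)$ is reachable from the link. This gives (2). ∎

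Suppose that the dials of a lobe $\Lambda$ have values $v_0,\dots,v_5$. Let $T(\Lambda)$ consist of its dial and lever terminals, its marker, and the terminals $t_y$ of $F_i$ with $y\le v_i$, for $i\in[4]$. Then
$$\chi(T(\Lambda))=\pm1+(v_1+v_2)-(v_3+v_4),\tag{1}$$
where the first term is the charge of the marker.

**Lemma 7.** *If the Grid Constraints instance has a solution $\varphi$, then the Balanced Components instance has a solution.*

*Proof.* Consider a ring from $\Lambda$ to $\tilde\Lambda$ on the circle of $u$, and let $s=\varphi(u)$. Give $D_0,D_1,D_2$ of $\Lambda$ the values $s,\bar s,s$. Give $D_3,D_4,D_5$ of $\tilde\Lambda$ the values $\bar s,s,\bar s$. Give $A_i$ and $B_i$ the value of the dial $D_i$ attached to the same fence.

Every lever now goes from a dial of some value $v$ to a dial of value $\bar v$. Buy its link $v$ if it is a right lever, and its link $\bar v$ otherwise. In a crossing with vertical circle $u$ and horizontal circle $u'$, buy link $(\varphi(u),\varphi(u'))$. The total cost is $k$.

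We record the resulting paths.

*Levers.* In a right lever from $P$ to $Q$, the link of $P$ reaches $(1,v)$. From there we can go right to $(v,v)$, visit $\tau$ and return, and go up to the link of $Q$. We can also go up the first column to the terminal of $Q$. Left levers are symmetric.

*Fences.* Let $D_i,A_i,B_i$ have value $v$. The link of $D_i$ reaches every $t_y$ with $y\le v$. Each of these reaches the exit, the terminal of $D_{i+1}$, and then its link. The marker is reachable from the link of $D_2$ and reaches $t_1$ in $F_2$.

The link of $A_i$ reaches every $t_y$ with $y>v$, and each of these reaches the link of $B_i$. Moreover, $t_{d+1}$ reaches the terminal of $B_i$.

*Crossings.* Let $(i,j)$ be the bought link. The dial $D_5$ of the first lobe has value $\bar i$, so its link reaches $(2i,1)$ in $X$. From there we can go up to $(2i,2j)$, traverse the link, and go up to the top vertex of index $i$. This leads to the link of $D_0$ in the second lobe, which has value $i$. We can also follow the bottom row of $X$ to the terminal of $D_0$ in the first lobe. The paths from the second lobe are symmetric.

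Consequently, for a cell with lobes $\Lambda,\Lambda'$, the set $T(\Lambda)\cup T(\Lambda')$ lies in one strong component. Its charge is zero by (1).

For a ring, its dial and lever terminals and the remaining terminals of its four fences also lie in one strong component. Their charge is $(s+\bar s)-(s+\bar s)=0$.

These sets partition the terminals, so every strong component has charge zero. ∎

We now turn to the converse.

**Lemma 8.** *If the Balanced Components instance has a solution, then so does the Grid Constraints instance.*

We prove this in several steps. Fix a solution $L$. Since $\pm1\not\equiv0\pmod m$, we have:

$(\ast)$ *Every terminal shares its strong component with another terminal.*

In particular, $L$ contains a link of every dial and every lever. Otherwise, the terminal of that tile could reach no other terminal.

**Lemma 9.** *Consider a lever from a dial of value $v$ to a dial of value $w$, and suppose that $L$ contains exactly one of its links. Then $v+w\le d+1$ for a right lever, and $v+w\ge d+1$ for a left lever.*

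*Proof.* Let $j$ be the bought link of a right lever. By $(\ast)$, there is a path from another terminal to $\tau$. By Lemma 6, it last enters the lever in a row of index at least $v$, so $j\ge v$.

There is also a path from $\tau$ to another terminal. It first leaves the lever in a column of index at least $j$, so Lemma 6 gives $j\le\bar w$.

For a left lever, the same argument gives $\bar v\le j\le w$. ∎

Call a cell *clean* if $L$ contains exactly one link of each dial and lever in the cell and in its four attached rings. For a lobe of a clean cell, let $v_i$ be the value of $D_i$. Let $a_i,b_i$ be the values of the ring dials $A_i,B_i$ attached to $F_i$.

**Lemma 10.** *In a lobe of a clean cell, $a_i\le v_i\le b_i$ for all $i\in[4]$.*

*Proof.* Take a path from another terminal to $t_{v_i+1}=(\bar v_i,v_i+1)$ in $F_i$. Distinct terminals of a fence cannot reach each other inside it, so the path enters $F_i$. Consider its last entry.

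An entry from $D_i$ has $x\ge\bar v_i+1$ by Lemma 6, which is too far right. The entry is therefore from $A_i$, and it has $y\ge a_i+1$. Hence $a_i\le v_i$.

Now apply Lemma 9 to the levers from $B_1$ to $A_2$, from $A_1$ to $B_2$, and from $D_1$ to $D_2$:
$$b_1\ge\bar a_2\ge\bar v_2\ge v_1,\qquad b_2\ge\bar a_1\ge\bar v_1\ge v_2 .$$
The same argument applies to the indices $3$ and $4$. ∎

These inequalities seal the cell. For a lobe $\Lambda$ of a clean cell, let $Z(\Lambda)$ consist of:

- all vertices of its levers and of the lower halves of its dials;
- the vertices with $x\ge\bar v_i$ and $y\ge v_i$ in the upper half of $D_i$, for $0\le i\le5$;
- the vertices with $x\ge\bar v_i+1$ in $F_i$ and in the lower half of $B_i$, for $i\in[4]$.

The terminals in $Z(\Lambda)$ are exactly those of $T(\Lambda)$.

**Lemma 11.** *Let $\Lambda,\Lambda'$ be the lobes of a clean cell with crossing $X$. Every arc of $G_L$ leaving $Z(\Lambda)$ goes from the top of $D_5$ to $X$, and likewise for $\Lambda'$. No arc leaves*
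$$Z=Z(\Lambda)\cup Z(\Lambda')\cup V(X).$$

*Proof.* Coordinates do not decrease along the arcs of a grid, so we need only check links and arcs between tiles.

Both ends of the bought link of $D_i$ are in $Z(\Lambda)$. Arcs from the included part of its upper half lead to a lever, to a vertex of $F_i$ with $x\ge\bar v_i+1$, or, when $i=5$, to $X$. Levers and fence exits lead to lower halves of dials of $\Lambda$.

The included top vertices of $F_i$ lead to included vertices of $B_i$. The bought link of $B_i$ has $x=\bar b_i\le\bar v_i$ by Lemma 10, so neither of its ends is included. There is no other way out of the lower half of $B_i$.

Finally, arcs leaving $X$ end in the lower half of $D_0$ in one of the two lobes. ∎

**Lemma 12.** *In a lobe $\Lambda$ of a clean cell, $b_i=v_i$ for all $i\in[4]$, and $\chi(T(\Lambda))=\pm1$.*

*Proof.* The terminal $t=t_{v_i+1}$ of $F_i$ is outside $Z$. Take a path from $t$ to another terminal of its strong component. Every vertex of this path can reach $t$, so the path avoids $Z$ by Lemma 11. In particular, it avoids the exit of $F_i$.

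The path must therefore enter $B_i$, at a bottom vertex of index at least $\bar v_i$. Lemma 6 gives $\bar v_i\le\bar b_i$. Together with Lemma 10, this yields $b_i=v_i$.

It follows that
$$d+1\le b_1+a_2\le v_1+v_2\le d+1 .$$
Likewise $v_3+v_4=d+1$. Now apply (1). ∎

For a lobe of a clean cell, define $\operatorname{out}(\Lambda)=v_0$ and $\operatorname{in}(\Lambda)=\bar v_5$. The next two lemmas show that these numbers cannot decrease along a circle.

**Lemma 13.** *Let $\Lambda$ and $\Lambda'$ be the first and second lobes of a clean cell with crossing $X$.*

1. *We have $\operatorname{in}(\Lambda)\le\operatorname{out}(\Lambda')$. If both equal $i$, then $L$ contains a link of $X$ with first coordinate $i$.*
2. *We have $\operatorname{in}(\Lambda')\le\operatorname{out}(\Lambda)$. If both equal $j$, then $L$ contains a link of $X$ with second coordinate $j$.*

*Proof.* The charge of $T(\Lambda)$ is nonzero modulo $m$. Hence some strong component contains both a terminal in $T(\Lambda)$ and a terminal outside it. By Lemma 11, the latter belongs to $T(\Lambda')$. There are thus paths between the two sets in both directions.

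Take a path from $T(\Lambda)$ to $T(\Lambda')$, and consider the stretch inside $X$ just before it first enters $Z(\Lambda')$. By Lemma 11, this stretch enters $X$ through the bottom, say at index $i$, and leaves through the top, say at index $i'$. Lemma 6 gives $i\ge\operatorname{in}(\Lambda)$ and $i'\le\operatorname{out}(\Lambda')$.

Inside $X$, the quantity $\lceil x/2\rceil$ never decreases, even along links. Therefore
$$\operatorname{in}(\Lambda)\le i\le i'\le\operatorname{out}(\Lambda').$$
If equality holds throughout, the stretch moves from column $2i$ to column $2i-1$. This requires a link with first coordinate $i$.

The second statement follows in the same way from a path in the other direction. ∎

**Lemma 14.** *If a ring goes from $\Lambda$ to $\tilde\Lambda$ and both cells are clean, then $\operatorname{out}(\Lambda)\le\operatorname{in}(\tilde\Lambda)$.*

*Proof.* Let the indices $0,1$ refer to $\Lambda$ and the indices $4,5$ to $\tilde\Lambda$. Then
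$$v_0\le\bar v_1\le\bar a_1\le b_4=v_4\le\bar v_5 .$$
The first, third and last inequalities are Lemma 9 for the levers from $D_0$ to $D_1$, from $B_4$ to $A_1$, and from $D_4$ to $D_5$. The second is Lemma 10, and the equality is Lemma 12. ∎

*Proof of Lemma 8.* Call a circle *clean* if all cells on it are clean. Where a circle is vertical, its incoming ring ends at the first lobe and its outgoing ring starts at the second. Where it is horizontal, the lobes exchange roles.

Lemmas 13 and 14 thus give a cyclic chain of inequalities around a clean circle, and all of them must be equalities. If the circle belongs to $u$, call the common value $\varphi(u)$. By Lemma 13, every crossing on a clean circle contains a link of $L$.

Let $r$ be the number of dials and levers that contain more than one link of $L$. Every dial and lever contains at least one, so the budget leaves room for at most $q-33r$ links in crossings.

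On the other hand, each of these $r$ tiles makes at most two cells unclean. Those cells lie on at most four circles, which carry at most $32$ cells. Hence at least $q-32r$ crossings lie on a clean circle and contain a link of $L$. Comparing the two bounds gives $r=0$.

All circles are therefore clean, and every crossing contains exactly one link of $L$. Consider a crossing with vertical circle $u$ and horizontal circle $u'$. By Lemma 13, its link is $(\varphi(u),\varphi(u'))$, so this pair belongs to $R_{uu'}$. Thus $\varphi$ is a solution. ∎

#### Size of the Reduction

The graph $G$ has $O(\kappa^2d^2)$ vertices and can be built in polynomial time, and $k=O(\kappa^2)$. Lemma 4 preserves $k$ and produces a digraph with $n=(\kappa d)^{O(1)}$ vertices. An algorithm with running time $f(k)\,n^{o(\sqrt k)}$ would therefore solve Grid Constraints in time $f'(\kappa)\,d^{o(\kappa)}$.

Both deletion problems are in NP. Indeed, a bad cycle exists exactly when some closed walk has nonzero length modulo $m$, and this can be tested by a search on $V(D)\times\mathbb Z_m$.

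Combining Theorem 2 with Lemmas 4, 5, 7 and 8 gives our main result.

**Theorem 15.** *For every fixed $m\ge2$, the problems $m$-BCT and Arc-$m$-BCT are NP-complete and W[1]-hard parameterized by $k$, even on orientations of simple planar graphs of maximum degree three. Under the ETH, neither has an $f(k)\,n^{o(\sqrt k)}$-time algorithm on these digraphs, for any computable $f$. In particular, this holds for DOCT and Arc-DOCT.*

## 4 Few Odd Faces

Our construction uses many terminals. For $m=2$, these correspond to faces of odd length. We note that, unless P = NP, an unbounded number of such faces is necessary for the NP-hardness of the arc version.

We use the algorithm of Chitnis et al. [2] for Strongly Connected Steiner Subgraph. Given a vertex-weighted planar digraph with $t$ terminals, it finds a minimum-weight vertex set inducing a subgraph in which all terminals reach each other. Its running time is $2^{O(t)}n^{O(\sqrt t)}$.

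**Theorem 16.** *Arc-DOCT on a connected plane digraph with $t\ge1$ odd faces can be solved in time $2^{O(t)}n^{O(\sqrt t)}$.*

*Proof.* Write the input as $H^*$, and apply Lemma 3 with $m=2$ and all labels equal to $1$. The set $T$ of vertices of $H$ with nonzero charge is the set of odd faces. We seek a smallest $F$ such that every strong component of $H_F$ contains an even number of vertices of $T$.

For $Y\subseteq T$, let $\sigma(Y)$ be the smallest size of a set $F$ that puts $Y$ in one strong component of $H_F$. To compute it, add the reverse of each arc of $H$, subdivided by a vertex of weight one. Give the original vertices weight zero and apply [2].

We claim that the optimum is the minimum of $\sum_Y\sigma(Y)$ over all partitions of $T$ into even classes $Y$. Given such a partition, the union of the corresponding arc sets is feasible, because every strong component meets $T$ in a union of classes. Conversely, the components of an optimal solution partition $T$ into even classes and use disjoint sets of reversed arcs.

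Dynamic programming over the subsets of $T$ finds the best partition in $O(3^t)$ further steps. ∎

## 5 Summary and Conclusions

We have shown that hitting odd directed cycles is W[1]-hard on planar digraphs of maximum degree three, for both vertex and arc deletion, and that the same holds for every other modulus. The reduction passes values between strong components of the dual while preventing those components from merging.

We have not proved an upper bound matching the exponent $\sqrt k$. It would also be interesting to know whether the planar problem is FPT in $k$ together with the number of odd faces, and whether it has a parameterized approximation scheme.
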